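\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\title[Group compactifications by row reduction]{Orbits in
compactifications of reductive groups by row reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Reductive group, projective representation,
compactification, weight polytope, orbit, smoothness}
\subjclass{14L30, 14M27, 20M32}

\newcommand{\X}{\mathfrak{X}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Cn}{\mathcal{C}}
\newcommand{\Col}{\mathcal{F}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}[1]{\langle#1\rangle}
\newcommand{\Ru}[1]{#1_{\mathrm{u}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Mat}{\mathrm{Mat}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\intr}{int}
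\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{Remark}{Remark}

\begin{document}

\begin{abstract}
Timashev described the two-sided orbits in the closure of a reductive
group in the projectivized operator space of a representation. We give
a short elementary proof of his theorem. An operator in the closure is
brought directly to a standard projector by an analogue of row
reduction. Spherical embeddings, the structure theory of algebraic
monoids, and the Cartan and Iwahori decompositions are not needed. We
also recover the colored cones of the orbits and the smoothness
criterion, and correct two definitions in the stabilizer formula.
\end{abstract}

\maketitle

\section{Introduction}

Let a connected reductive group $G$ act faithfully on a projective
space $\PP(V)$, and let $X$ be the closure of $G$ in $\PP(\End V)$.
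Left and right multiplication make $X$ a $(G\times G)$-variety. The
wonderful completion of De~Concini and Procesi \cite{CP} arises in
this way, but in general $X$ is not even normal. The central theorem
of Timashev's paper \cite[Prop.~8, Thm.~8]{Tim} says that the orbits
in $X$ correspond to the faces of the weight polytope of $V$ whose
relative interiors meet the positive Weyl chamber. It also gives their
closure relations, representatives, stabilizers and dimensions.
Closely related results are due to Putcha and Renner (see \cite{Put},
\cite{Ren}) and Vinberg \cite{Vin} for monoids, to Kapranov
\cite{Kap}, and to Alexeev and Brion \cite{AB} for normal varieties.

The main difficulty is to show that the projectors attached to the
faces meet \emph{every} orbit. The proof in \cite{Tim} applies the
Luna--Vust theory to the normalization of $X$, whose colored fan is
found from the local structure theorem of \cite{BLV}. One may instead
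apply the Putcha--Renner theory to the cone over~$X$. The shortest
route known to us is sketched at the end of \cite[\S10]{Tim}; see also
\cite[Lemma~3]{Rit}. It moves a point into the closure of a maximal
torus by the Cartan decomposition $G=KTK$, or by the Iwahori
decomposition over Laurent series, and then separates the orbits by
studying torus fixed points. The first step is brief because the
decomposition does the work. The Cartan decomposition belongs to the
transcendental theory of compact forms. The Iwahori decomposition is
algebraic, but even its short proof in \cite{AHH} involves extending a
torsor across a point of a surface, followed by a deformation argument.

Our proof is modelled on the reduction of a matrix of rank $r$ to
$\diag(1,\dots,1,0,\dots,0)$. One makes the first $r$ columns
independent, brings the matrix to triangular form by row operations,
and clears the entries above the diagonal by column operations. For a
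general $G$, these steps are supplied by three textbook facts
\cite{Spr}, \cite{Hum}:
\begin{itemize}
\item[(A)] a $G$-module is spanned by the translates of its highest
weight vectors;
\item[(B)] the flag variety $G/B$ is complete;
\item[(C)] the orbits of a unipotent group in an affine variety are
closed (Kostant--Rosenlicht).
\end{itemize}
The argument turns on a single highest weight line in $\bigwedge^rV$.
This line makes the reduction end at a face of the required kind, and
it then determines the closure relations and the parabolic subgroups
in the stabilizer. Apart from (A)--(C), we use only the basic theory
of algebraic groups, roots and weights.

Several ingredients are borrowed. Triangularization by means of (B)
and passage to the diagonal part are familiar in the theory of
algebraic monoids \cite[Ch.~6]{Put}. Lowering the rank to one by an
exterior power is a common device for matrix semigroups. The facts on
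faces and tori in \S\S\ref{faces},\ref{torus} are well known, and are
proved here for completeness. The stabilizer is computed from the
image and kernel of a projector as in \cite{Tim}, where the idea is
credited to \cite{Vin}. Our contribution is the reduction in
\S\ref{reduction} and the subsequent use of the highest weight line.

The paper is arranged as follows. After the preparations of
\S\S\ref{notation}--\ref{torus}, the reduction is carried out in
\S\ref{reduction}, and the orbit theorem (Theorem~\ref{orb}) is proved
in \S\ref{orbits}. The later sections are supplements. In
\S\ref{colors} we compute the colored cones by which \cite{Tim} labels
the orbits, and in \S\ref{smooth} we prove the smoothness criterion
\cite[Thm.~9]{Tim}. The example in \S\ref{example} explains why two of
our definitions differ from those of \cite{Tim}. Normality is not
discussed.

\begin{Remark}
The ground field $\KK$ is any algebraically closed field of
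characteristic zero. A projective representation of $G$ lifts to a
linear representation of a finite cover. In
\S\S\ref{faces}--\ref{orbits} we replace $G$ by this cover and make no
faithfulness assumption. This leaves $X$ and its orbits unchanged, and
the original stabilizers are the images of the new ones.
\end{Remark}

\section{Notation}
\label{notation}

\noindent
$B=TU$ and $B^-=TU^-$ are opposite Borel subgroups of $G$, with common
maximal torus $T$ and unipotent radicals $U$, $U^-$.\\
$\Delta\supseteq\Pi$ are the roots and the simple roots, $e_\alpha$ is
a root vector, and $s_\alpha$ is a reflection in the Weyl group $W$.\\
$\X$ is the character group of $T$. The space $E=\X\otimes\QQ$ carries
a $W$-invariant inner product, and $C\subseteq E$ is the closed
dominant chamber.\\
$V=V(\lambda_0)\oplus\dots\oplus V(\lambda_m)$ is a sum of simple
modules with distinct highest weights $\lambda_i$.\\
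$\Pol\subset E$ is the convex hull of the weights of $V$.\\
$\ang{x}\in\PP(\End V)$ is the point defined by an operator $x\ne0$.\\
$M_H$, for a subgroup $H\subseteq G$, is the closure in $\End V$ of
the set of operators $\KK^\times H$. Thus $M_G$ is the affine cone
over $X$.\\
$L_N\supseteq T$, for a subspace $N\subseteq E$, is the connected
reductive subgroup with root system $\Delta\cap N$, and $L_N'$ is its
derived group.\\
$T^\Lambda\subseteq T$ is the intersection of the kernels of the
characters in $\Lambda\subseteq\X$.\\
$\Ru{P}$ is the unipotent radical of a parabolic $P\supseteq T$, and
$P^-$ is the opposite parabolic.

\smallskip
Let $\Gamma$ be a nonempty face of $\Pol$, possibly $\Pol$ itself. We
write $\intr\Gamma$ for its relative interior, $\ang{\Gamma}$ for its
linear span, and $|\Gamma|$ for the span of $\Gamma-\Gamma$. A
one-parameter subgroup $\gamma$ of $T$ \emph{exposes} $\Gamma$ if
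$\Gamma$ is the set where $\ang{\gamma,\cdot}$ is maximal on $\Pol$.
Write $V=V_\Gamma\oplus V_\Gamma'$, where the weights of the first
summand lie in $\Gamma$ and those of the second do not. Let $e_\Gamma$
be the projector onto $V_\Gamma$ along $V_\Gamma'$.

\section{Faces of the weight polytope}
\label{faces}

Let $\beta_\Gamma$ be the mean of the weights of $V_\Gamma$, counted
with multiplicities. Then $\beta_\Gamma\in\intr\Gamma$, and for
$r=\dim V_\Gamma$ the line $\bigwedge^rV_\Gamma$ has weight
$r\beta_\Gamma$. A face which meets $\intr\Gamma$ contains $\Gamma$.
Hence, for $w\in W$,
\begin{equation}\label{w}
w\Gamma\cap\intr\Gamma\ne\emptyset\implies w\Gamma=\Gamma
\implies w\beta_\Gamma=\beta_\Gamma .
\end{equation}

\begin{lemma}\label{dom}
The following are equivalent:
\textup{(a)}~$\intr\Gamma$ meets $C$;
\textup{(b)}~$\Gamma$ is exposed by a dominant $\gamma$;
\textup{(c)}~$V_\Gamma$ is $B$-stable;
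\textup{(d)}~$\beta_\Gamma\in C$.
\end{lemma}
\begin{proof}
Let $p\in C\cap\intr\Gamma$, let $\gamma$ expose $\Gamma$, and choose
$w\in W$ with $w\gamma$ dominant. Then
$\ang{w\gamma,p}\ge\ang{\gamma,p}$, while $w\gamma$ and $\gamma$ have
the same maximum on $\Pol$. So $p\in w\Gamma$, and $w\gamma$ exposes
$w\Gamma=\Gamma$. Thus (a) implies (b). Adding a positive root does
not decrease a dominant $\gamma$, so (b) implies (c). If (c) holds,
then $\bigwedge^rV_\Gamma$ is a highest weight line in $\bigwedge^rV$,
which gives (d). Clearly (d) implies (a).
\end{proof}

We call such faces \emph{dominant}.

\begin{lemma}\label{roots}
A root $\alpha$ is orthogonal to $\beta_\Gamma$ iff
$\alpha\in|\Gamma|$ or $\alpha\perp\ang{\Gamma}$.
\end{lemma}
\begin{proof}
If $\alpha\perp\beta_\Gamma$, then $s_\alpha\Gamma=\Gamma$
by~\eqref{w}. Hence
$\ang{\mu,\alpha^\vee}\alpha=\mu-s_\alpha\mu\in|\Gamma|$ for all
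$\mu\in\Gamma$, which gives the alternative. Conversely, if
$\alpha\in|\Gamma|$, then $s_\alpha$ fixes any $\gamma$ exposing
$\Gamma$, so it preserves $\Gamma$ and fixes $\beta_\Gamma$. The case
$\alpha\perp\ang{\Gamma}$ is obvious.
\end{proof}

\section{The closure of the torus}
\label{torus}

If $\gamma$ exposes $\Gamma$, then in $\PP(\End V)$ we have
\begin{equation}\label{lim}
\lim_{t\to\infty}\ang{\gamma(t)}=\ang{e_\Gamma}.
\end{equation}
Thus $e_\Gamma\in M_T$. In the other direction:

\begin{lemma}\label{toric}
Every nonzero $d\in M_T$ lies in $\KK^\times Te_\Gamma$ for some
face~$\Gamma$.
\end{lemma}
\begin{proof}
The operator $d$ acts on the weight space of weight $\mu$ by a scalar
$d_\mu$. Let $p$ be the mean of the set $S=\{\mu\mid d_\mu\ne0\}$, and
let $\Gamma$ be the face with $p\in\intr\Gamma$. Then
$S\subseteq\Gamma$. The point $p$ is also a convex combination of
\emph{all} weights in $\Gamma$ with positive rational coefficients.
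Clearing denominators, we get an identity
\[
\prod_{\mu\in S}d_\mu^{\,a}=\prod_{\mu\in\Gamma}d_\mu^{\,a_\mu}
\qquad(a,a_\mu>0),
\]
which holds on $\KK^\times T$ and therefore at $d$. So $d$ is
invertible on $V_\Gamma$ and zero on $V_\Gamma'$. The image of the
group $\KK^\times\times T$ in $\GL(V_\Gamma)$ is closed, hence it
contains $d|_{V_\Gamma}$.
\end{proof}

\section{Reduction to a projector}
\label{reduction}

\begin{proposition}\label{reduce}
Every nonzero $x\in M_G$ lies in $\KK^\times Ge_\Gamma G$ for some
dominant face $\Gamma$.
\end{proposition}
\begin{proof}
\emph{Choice of columns.} Let $r$ be the rank of $x$, so that
$\bigwedge^rx\ne0$. By (A), after multiplying $x$ on the right by an
element of $G$, we have $(\bigwedge^rx)v\ne0$ for some highest weight
vector $v\in\bigwedge^rV$.

\emph{Row operations.} The set $\{(gB,z)\mid g^{-1}z\in M_B\}$ is
closed in $G/B\times\End V$. By (B), its projection $GM_B$ is closed.
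It contains $\KK^\times G$, so it contains $M_G$. Multiplying $x$ on
the left by an element of $G$, we may therefore assume that
$x\in M_B$, and still $(\bigwedge^rx)v\ne0$.

The line $\KK v$ is stable under $B$, hence under $M_B$. So $v$ is an
eigenvector of $\bigwedge^rx$ with nonzero eigenvalue. But the image
of $\bigwedge^rx$ is the line $\bigwedge^rF$, where $F=xV$. Thus
$\bigwedge^rF=\KK v$. It follows that $F$ is $B$-stable and that
$\det(x|_F)\ne0$.

\emph{The diagonal.} Put $\delta(b)=\sum_\mu p_\mu bp_\mu$, where the
$p_\mu$ are the projectors onto the weight spaces of $V$. For
$t\in\KK^\times T$ and $u\in U$ we have $\delta(tu)=t$. By continuity,
\[
\delta(b)\in M_T\quad\text{and}\quad
\det(\delta(b)|_F)=\det(b|_F)\qquad\text{for all }b\in M_B .
\]
In particular, $\delta(x)$ is invertible on $F$. Its image lies in
$F$, because the $p_\mu$ preserve $F$. By Lemma~\ref{toric},
$\delta(x)=t_0e_\Gamma$ with $t_0\in\KK^\times T$ and $V_\Gamma=F$.
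The face $\Gamma$ is dominant by Lemma~\ref{dom}.

\emph{Column operations.} On the open subset of $M_B$ where
$\det(b|_F)\ne0$, consider the morphism
\[
b\longmapsto(\delta(b)|_F)^{-1}e_\Gamma b\in\End V .
\]
It sends $tu$ to $e_\Gamma u$. The elements $tu$ are dense, and the
orbit $e_\Gamma U$ is closed by (C), so all values of the morphism lie
in $e_\Gamma U$. As $e_\Gamma x=x$, the value at $x$ is $t_0^{-1}x$.
Hence $x\in t_0e_\Gamma U$.
\end{proof}

\section{Orbits}
\label{orbits}

For a dominant face $\Gamma$, let $P_\Gamma\supseteq B$ be the
parabolic whose Levi subgroup has the roots orthogonal to
$\beta_\Gamma$. By Lemma~\ref{roots}, these roots form the orthogonal
union of
\[
\Delta_1=\Delta\cap|\Gamma|\qquad\text{and}\qquad
\Delta_2=\Delta\cap\ang{\Gamma}^\perp ,
\]
so the Levi subgroup is $L'_{\ang{\Gamma}^\perp}L_{|\Gamma|}$. Put
\[
|\Gamma|_\ZZ=\sum_{\lambda_i,\lambda_j\in\Gamma}
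\ZZ(\lambda_i-\lambda_j)+\ZZ\Delta_1,\qquad
H_\Gamma=L'_{\ang{\Gamma}^\perp}T^{|\Gamma|_\ZZ}.
\]

\begin{theorem}[{cf.\ \cite[Prop.~8, Thm.~8]{Tim}}]\label{orb}
Let $Y_\Gamma$ be the $(G\times G)$-orbit of
$y_\Gamma=\ang{e_\Gamma}$. The map $\Gamma\mapsto Y_\Gamma$ is a
bijection from the faces of $\Pol$ with
$C\cap\intr\Gamma\ne\emptyset$ onto the orbits in $X$. For such faces,
$Y_\Gamma\subseteq\overline{Y_{\Gamma'}}$ iff
$\Gamma\subseteq\Gamma'$, and
\begin{align*}
(G\times G)_{y_\Gamma}&=
\bigl(\Ru{(P_\Gamma)}\times\Ru{(P_\Gamma^-)}\bigr)\rtimes
\bigl((H_\Gamma\times H_\Gamma)\cdot\diag L_{|\Gamma|}\bigr),\\
\dim Y_\Gamma&=\dim G-\dim L_{\ang{\Gamma}^\perp}+\dim\Gamma .
\end{align*}
\end{theorem}
\begin{proof}
The orbits $Y_\Gamma$ lie in $X$ by \eqref{lim} and cover it by
Proposition~\ref{reduce}. Put $r=\dim V_\Gamma$.

\emph{Closures.} If $\Gamma\subseteq\Gamma'$ and $\gamma$ exposes
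$\Gamma$, then $\ang{\gamma(t)e_{\Gamma'}}\to y_\Gamma$. Conversely,
let $y_\Gamma\in\overline{Y_{\Gamma'}}$. The line
$\bigwedge^rV_\Gamma$ generates a simple submodule
$V(r\beta_\Gamma)\subseteq\bigwedge^rV$. The vanishing of
$\bigwedge^rx$ on this submodule is a closed $(G\times G)$-invariant
condition on $\ang{x}$. It fails at $y_\Gamma$, so it fails at
$y_{\Gamma'}$. Thus $V(r\beta_\Gamma)$ has a weight in $r\Gamma'$. A
dominant $\gamma'$ exposing $\Gamma'$ is at least as large at the
highest weight $r\beta_\Gamma$ as at this weight. Hence
$\beta_\Gamma\in\Gamma'$, and so $\Gamma\subseteq\Gamma'$. In
particular, $\Gamma\mapsto Y_\Gamma$ is injective.

\emph{Stabilizers.} A pair $(g,h)$ fixes $y_\Gamma$ iff $g$ preserves
$V_\Gamma$, $h$ preserves $V_\Gamma'$, and the operators they induce
on $V_\Gamma\cong V/V_\Gamma'$ are proportional. The stabilizer of
$V_\Gamma$ is that of the highest weight line $\bigwedge^rV_\Gamma$,
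namely $P_\Gamma$. Dually, the annihilator of $V_\Gamma'$ gives a
lowest weight line of weight $-r\beta_\Gamma$ in $\bigwedge^rV^*$, so
the stabilizer of $V_\Gamma'$ is $P_\Gamma^-$.

A root outside $\Delta_1$ is not a difference of two points of
$\Gamma$. Hence $\Ru{(P_\Gamma)}L'_{\ang{\Gamma}^\perp}$ acts
trivially on $V_\Gamma$, and
$\Ru{(P^-_\Gamma)}L'_{\ang{\Gamma}^\perp}$ acts trivially on
$V/V_\Gamma'$. It remains to show that the kernel $K$ of
$L_{|\Gamma|}\to\PGL(V_\Gamma)$ is $T^{|\Gamma|_\ZZ}$.

For $\alpha\in\Delta_1$ the coroot $\alpha^\vee$ is not constant on
$\Gamma$, so the corresponding $\mathfrak{sl}_2$ acts nontrivially on
$V_\Gamma$, and $e_\alpha V_\Gamma\ne0$. Thus the normal subgroup $K$
contains no root subgroup. It is therefore central in $L_{|\Gamma|}$
and lies in $T$. So $K=T^\Lambda$, where $\Lambda$ is generated by the
differences of the weights of $V_\Gamma$. Since
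$e_\alpha V_\Gamma\ne0$, we also have $\Delta_1\subseteq\Lambda$, and
so $|\Gamma|_\ZZ\subseteq\Lambda$. On the other hand, an
$L_{|\Gamma|}$-highest vector of $V_\Gamma$ is killed by the remaining
positive root vectors too, so its weight is some
$\lambda_i\in\Gamma$. Every weight of $V_\Gamma$ is thus congruent to
such a $\lambda_i$ modulo $\ZZ\Delta_1$, and $\Lambda=|\Gamma|_\ZZ$.

\emph{Dimensions.} The orbit $Y_\Gamma$ is fibred over
$G/P_\Gamma\times G/P_\Gamma^-$, which has dimension
$\#\Delta-\#\Delta_1-\#\Delta_2$. The fibre $L_{|\Gamma|}/K$ has
dimension $\#\Delta_1+\dim\Gamma$. The sum is as stated.
\end{proof}

\section{Colored cones}
\label{colors}

From now on $G$ is again a subgroup of $\PGL(V)$, and so an open
subset of $X$. The weights of $V$ lie in $E$, and their differences
lie in $\X$.

In \cite{Tim} the colored cones are the means of finding the orbits.
Here they are read off afterwards. The points $\beta_\Gamma$ first
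give a quick proof of \cite[Lemma~1]{Tim}.

\begin{lemma}\label{moment}
If $p\in C\cap\Pol$, then $V(np)$ occurs in $V^{\otimes n}$ for all
sufficiently divisible $n$.
\end{lemma}
\begin{proof}
Tensor products of highest weight vectors are highest weight vectors.
So the points with this property form a convex set, which contains
$\beta_\Gamma$ for every dominant $\Gamma$. Let $p$ be a vertex of
$C\cap\Pol$, and let $\Gamma$ be the face with $p\in\intr\Gamma$. By
\eqref{w}, each wall of $C$ through $p$ contains $\beta_\Gamma$. Hence
$p\pm\eps(\beta_\Gamma-p)\in C\cap\Gamma$ for small $\eps$, which
forces $p=\beta_\Gamma$.
\end{proof}

We recall the definitions. For $\lambda\in\X$, let $f_\lambda$ be the
rational function on $G$ given on $U^-TU$ by
$f_\lambda(u^-tu)=\lambda(t)$. The \emph{colors} are the divisors
$D_\alpha=\overline{B^-s_\alpha B}\subset X$, $\alpha\in\Pi$, and
$f_\lambda$ has order $\ang{\lambda,\alpha^\vee}$ along $D_\alpha$.
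For an orbit $Y$, let $\Col_Y$ be the set of colors containing $Y$.
Let $\Cn_Y$ be dual to the cone spanned by those $\lambda$ for which
$f_\lambda$ is integral over the local ring $\Oo_{X,Y}$. Integrality
appears because colored cones refer to the normalization of $X$.

\begin{proposition}\label{cone}
For $Y=Y_\Gamma$ we have
$\Col_Y=\{D_\alpha\mid\alpha\perp\ang{\Gamma}\}$, and $\Cn_Y$ is dual
to the cone $\Sigma$ of $C\cap\Pol$ at its face $C\cap\Gamma$.
\end{proposition}
\begin{proof}
Take a general point of $\Gamma$ near $\beta_\Gamma$ and move it into
$C$ by the stabilizer of $\beta_\Gamma$ in $W$. By \eqref{w}, we get a
point $p\in C\cap\intr\Gamma$ lying only on those walls which contain
$\Gamma$. Then $\Sigma=\QQ_{\ge0}((C\cap\Pol)-p)$, and this cone is
defined by
\begin{equation}\label{ineq}
\ang{\gamma,\lambda}\le0\quad(\gamma\text{ exposing }\Gamma),\qquad
\ang{\lambda,\alpha^\vee}\ge0\quad
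(\alpha\in\Pi,\ \alpha\perp\ang{\Gamma}).
\end{equation}

Write $P=P_\Gamma$, with Levi subgroup $L$, and $y=y_\Gamma$. The set
$\Ru{P^-}PyP^-\Ru{P}=\Ru{P^-}Ly\Ru{P}$ is dense in $Y$. As $L$
commutes with $e_\Gamma$ and $(B^-\cap L)(B\cap L)$ is dense in $L$,
the set $B^-yB$ is dense in $Y$ as well. So a closed
$(B^-\times B)$-stable set contains $Y$ iff it contains $y$.

For $q\in C\cap\Pol$ and sufficiently divisible $n$,
Lemma~\ref{moment} provides a $(B^-\times B)$-semiinvariant form
$\Phi_q(x)=\ang{v^*,x^{\otimes n}v}$. Here $v\in V^{\otimes n}$ is a
highest vector of weight $nq$, and $v^*$ is a lowest covector with
$\ang{v^*,v}=1$. Note that $\Phi_p(e_\Gamma)=1$.

If $\alpha\not\perp\ang{\Gamma}$, then $s_\alpha p\ne p$. So $\Phi_p$
vanishes on $D_\alpha$, and $y\notin D_\alpha$. If
$\alpha\perp\ang{\Gamma}$, represent $s_\alpha$ in
$L'_{\ang{\Gamma}^\perp}$. For $\gamma$ exposing $\Gamma$, the points
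$\gamma(t)s_\alpha\in D_\alpha$ tend to $ys_\alpha=y$. This determines
$\Col_Y$.

Let $\lambda\in\X\cap\Sigma$. Then $q=p+\lambda/a\in C\cap\Pol$ for a
large integer $a$, and $f_\lambda^{n/a}=\Phi_q/\Phi_p\in\Oo_{X,Y}$ for
suitable $n$. Conversely, let $f_\lambda$ be integral over
$\Oo_{X,Y}$. It has no pole along a color containing $Y$, which gives
the second group of inequalities \eqref{ineq}. The points at which
$f_\lambda$ is not integral form a closed $(B^-\times B)$-stable set
not containing $Y$, so $f_\lambda$ is integral at $y$. By \eqref{lim},
$f_\lambda(\gamma(t))=t^{\ang{\gamma,\lambda}}$ has no pole at
$t=\infty$. This gives the first group.
\end{proof}

\section{Smoothness}
\label{smooth}

By Theorem~\ref{orb}, the closed orbits correspond to the dominant
vertices of $\Pol$. Such a vertex is one of the highest weights, say
$\lambda_0$, and its projector $e$ has rank one. Let $Y_0$, $P$ and
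$\Sigma_0$ be the corresponding orbit, parabolic and cone. Let $L$ be
the Levi subgroup of $P$, with simple roots $\Pi_L$. Twisting $\ker e$
by $-\lambda_0$ gives a faithful $L$-module $N$.

Identify the chart $X^\circ=\{\ang{x}\in X\mid exe\ne0\}$ with
$\{x\in M_G\mid exe=e\}$. The closure $Z$ of $L$ in $X^\circ$ consists
of block diagonal operators. Projection to the second block identifies
it with the closure of $L$ in $\End N$, and sends $e$ to $0$. The
following case of the local structure theorem \cite{BLV}
(cf.~\cite{CP}) is another application of (C).

\begin{lemma}\label{slice}
Multiplication $\Ru{P^-}\times Z\times\Ru{P}\to X^\circ$ is an
isomorphism.
\end{lemma}
\begin{proof}
For $x=u^-zu$ we have $xe=u^-e$, $ex=eu$ and $exe=e$. The orbit maps
$u^-\mapsto u^-e$ and $u\mapsto eu$ are injective, hence closed
embeddings by~(C). The products $u^-zu$ include $\Ru{P^-}L\Ru{P}$, so
they are dense in $X^\circ$. Therefore the equations $xe=u^-e$ and
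$ex=eu$ define morphisms $u^-(x)$ and $u(x)$ on all of $X^\circ$, and
$u^-(x)^{-1}x\,u(x)^{-1}\in Z$. This is the inverse map.
\end{proof}

\begin{theorem}[{\cite[Thm.~9]{Tim}}]\label{reg}
The following are equivalent.

\textup{(a)} $X$ is smooth along $Y_0$.

\textup{(b)} There is an isomorphism
$L\cong\GL_{n_1}\times\dots\times\GL_{n_p}$ under which $N$ is a
polynomial module containing the tautological module of each factor.

\textup{(c)} The components of $\Pi_L$ are of type $\mathrm{A}$, say
$\{\alpha^{(k)}_1,\dots,\alpha^{(k)}_{n_k-1}\}$, $k\le q$, in the
order of the Dynkin diagram, and $q$ is at most the dimension $p$ of
the center of $L$. The cone $\Sigma_0$ is spanned by a basis
$\{\pi^{(k)}_j\mid k\le p,\ j\le n_k\}$ of $\X$, where $n_k=1$ for
$k>q$, such that
\[
\ang{\pi^{(k)}_j,\alpha^{(l)\vee}_i}=\delta_{kl}\delta_{ij},\qquad
n_k\pi^{(k)}_j-j\pi^{(k)}_{n_k}\perp\pi^{(l)}_{n_l}
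\]
for all indices. Moreover, each $\pi^{(k)}_1$ has the form
$\lambda_i-\lambda_0$, or $-\alpha$ with $\alpha\in\Pi\setminus\Pi_L$.
\end{theorem}
\begin{proof}
By Lemma~\ref{slice}, (a) means that $Z$ is smooth at $0$.

(a)$\Rightarrow$(b). As in \cite{Tim} (see also \cite{Bri}), we
project $Z$ to its tangent space; a standard grading argument replaces
Luna's lemma. The linear span of $Z$ is $\bigoplus_k\End N_k$, where
the $N_k$ are the distinct simple constituents of $N$. The summands
are non-isomorphic simple $(L\times L)$-modules. So, after
renumbering, $T_0Z=\bigoplus_{k\le p}\End N_k$. Let
$\varphi\colon Z\to T_0Z$ be the projection.

Summing over the Weyl group of $L$, we find a $\gamma$ which exposes
$\lambda_0$ and is central in $L$. Then $\gamma(t^{-1})$ acts on each
$N_k$ by a positive power of $t$, so $\KK[Z]$ is positively graded.
The coordinates of $\varphi$ are homogeneous and span the cotangent
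space at $0$, hence they generate $\KK[Z]$. Thus $\varphi$ is a closed
embedding, and an isomorphism since $\dim Z=\dim T_0Z$. It maps $L$
onto a dense closed subgroup of $\prod_{k\le p}\GL(N_k)$, that is,
onto the whole group. The map $\varphi^{-1}$ shows that $N$ is
polynomial.

(b)$\Rightarrow$(a). The representation extends to a polynomial map
$\prod\Mat_{n_k}\to\End N$ with a linear left inverse. This is a
closed embedding with image $Z$.

To compare (b) and (c), observe that the weights
$\lambda_i-\lambda_0$ ($i\ne0$) and $-\alpha$
($\alpha\in\Pi\setminus\Pi_L$) are highest weights of $N$. The
corresponding vectors are the highest vectors $v_{\lambda_i}$ of $V$
and the vectors $e_{-\alpha}v_{\lambda_0}$. Also, $\Sigma_0$ is the
$L$-dominant part of the cone spanned by the weights of $N$.

(b)$\Rightarrow$(c). We may assume that $T$ is diagonal and $B\cap L$
is upper triangular. The weights of $N$ are nonnegative integer
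combinations of the diagonal entries $\eps^{(k)}_j$, and include all
of them. So $\Sigma_0$ is spanned by the weights
$\pi^{(k)}_j=\eps^{(k)}_1+\dots+\eps^{(k)}_j$. The displayed relations
hold, the second because $n_k\pi^{(k)}_j-j\pi^{(k)}_{n_k}$ lies in the
span of $\Pi_L$. Let $v\in V$ be an $L$-highest vector of weight
$\lambda_0+\eps^{(k)}_1$. If it is $G$-highest, then
$\eps^{(k)}_1=\lambda_i-\lambda_0$ for some $i$. Otherwise
$e_\alpha v\ne0$ for some $\alpha\in\Pi\setminus\Pi_L$. Then both
$\eps^{(k)}_1+\alpha$ and $-\alpha$ are nonnegative integer
combinations of the diagonal entries, so $-\alpha=\eps^{(k)}_1$.

(c)$\Rightarrow$(b). Put $\pi^{(k)}_0=0$ and
$\eps^{(k)}_j=\pi^{(k)}_j-\pi^{(k)}_{j-1}$; these form a basis
of~$\X$. The coroot $\alpha^{(k)\vee}_j$ takes the values $1,-1$ on
$\eps^{(k)}_j,\eps^{(k)}_{j+1}$ and vanishes on the rest of this
basis. The weights $\pi^{(l)}_{n_l}$ span $\Pi_L^\perp$, so by the
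second relation
\[
\eps^{(k)}_j-\eps^{(k)}_{j+1}
=2\pi^{(k)}_j-\pi^{(k)}_{j-1}-\pi^{(k)}_{j+1}
\]
lies in the span of $\Pi_L$. It pairs with the simple coroots of $L$
as $\alpha^{(k)}_j$ does, so it equals $\alpha^{(k)}_j$. Thus $L$ has
the root datum of $\prod\GL_{n_k}$ and is isomorphic to this group.
The highest weights of $N$ lie in $\X\cap\Sigma_0$, so they are
polynomial. By the observation above, they include every
$\pi^{(k)}_1$.
\end{proof}

\section{An example}
\label{example}

Let $Q$ be the root lattice. In the stabilizer formula of \cite{Tim},
the parabolic is defined by the roots in the subspace
$\|\Gamma\|=|\Gamma|\oplus(\ang{\Gamma}^\perp\cap\ang{Q})$, and the
lattice is defined with $Q\cap|\Gamma|$ in place of $\ZZ\Delta_1$. The
argument there uses two properties of these objects: that
$\Delta\cap\|\Gamma\|=\Delta_1\sqcup\Delta_2$, and that the lattice is
generated by the differences of the weights of $V_\Gamma$. When they
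hold, that formula is the same as ours. But both can fail.

Take $G=(\PGL_2)^3$, so that $\X=Q=\ZZ^3$ and the simple roots are the
unit vectors. Let $\lambda_0=(1,5,3)$ and $\lambda_1=(3,7,1)$. The
regular dominant $\gamma=(1,1,2)$ exposes the edge
$\Gamma=[\lambda_0,\lambda_1]$, and $V_\Gamma$ is spanned by the two
highest vectors. The lines $|\Gamma|$ and $\ang{\Gamma}^\perp$ are
spanned by $\mu=(1,1,-1)$ and $\nu=(2,-1,1)$. Neither contains a root,
so $P_\Gamma=B$ and $\dim Y_\Gamma=7$.

However, $\|\Gamma\|$ contains the root $(\mu+\nu)/3$. With the
parabolic it defines, the stabilizer formula would give an orbit of
dimension~$9$. Further, $Q\cap|\Gamma|=\ZZ\mu$, whereas
$\lambda_1-\lambda_0=2\mu$. If $t\in T$ and $\mu(t)=-1$, then $(t,1)$
fixes $y_\Gamma$, and the larger lattice would exclude this element.
So both changes made in \S\ref{orbits} are necessary.

\end{document}
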